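\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\Buy}{\mathrm{Buy}}
\newcommand{\Sell}{\mathrm{Sell}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title{No-Trade Band Equilibria Can Fail to Exist for\\ Mean-Variance Portfolio Selection with Transaction Costs}
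\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-consistent mean-variance (MV) portfolio selection in a Black-Scholes market with proportional transaction costs. An equilibrium of this singular control problem is expected to be a no-trade band, obtained from an extended HJB system. We show that this system is not solvable in general. If the excess return $\mu$ exceeds $\sigma^2/2$, then, for every horizon and all sufficiently small costs, it has no classical solution, whatever the shape of the trading regions. The same holds for the MV criterion on log returns above an explicit threshold. We then classify the stationary equilibria of the long-run problem and prove that a long-run equilibrium exists for all parameters. For small costs, a band equilibrium exists if and only if $\mu<\sigma^2/2$. Otherwise, the investor sells gradually, at a rate that explodes at an upper barrier. When $\mu>\sigma^2/2$, her loss relative to the frictionless equilibrium does not vanish with the costs.

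\medskip
\noindent\textit{MSC2020 codes}: 35R35, 49J40, 91A23, 91G10, 93E20

\medskip
\noindent\textit{Keywords}: Transaction costs, mean-variance criterion, singular control, time inconsistency, free boundary
\end{abstract}

\section{Introduction}\label{sec:intro}

Portfolio selection with proportional transaction costs is one of the oldest applications of singular control. Since Magill and Constantinides \cite{MC} and Davis and Norman \cite{DN}, its solution has had a familiar form. The investor trades just enough to keep her position in a band, and the band shrinks to the frictionless target as the costs vanish. The mean-variance (MV) criterion is a leading alternative to expected utility, but it is time-inconsistent, so an investor who cannot commit must look for an equilibrium among her successive selves. Without costs, the equilibrium is known, both for terminal wealth (Basak and Chabakauri \cite{BC}) and for log returns (Dai et al.\ \cite{DJKX}). With costs, it is natural to expect a no-trade band again. We show that this expectation is wrong for ordinary parameter values.

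We consider a stock with excess return $\mu>0$ and volatility $\sigma>0$, whose ask price is $e^\eps$ times its bid price. The investor applies the MV criterion, with risk aversion $\gamma>0$, to her terminal wealth or to its logarithm. Equilibria are described by an extended Hamilton-Jacobi-Bellman (HJB) system, which couples a variational inequality for the value function to a linear equation for the mean. The coupling involves the \emph{gradient} of the mean, and the comparison arguments that give existence under expected utility (Dai and Yi \cite{DY}) do not apply. To our knowledge, it has remained open whether this system has a solution.

Our first result (Theorem \ref{thm:non}) answers this question in the negative. If the frictionless target exceeds an explicit threshold, the system has no solution for small $\eps$. For the wealth criterion, the condition is $\mu>\sigma^2/2$, and the failure occurs as soon as the horizon exceeds roughly $\eps/(\mu-\sigma^2/2)$. We make no assumption on the regularity or connectedness of the trading regions. Our second result (Theorems \ref{thm:class} and \ref{thm:exist}) shows what replaces the band in the long run, under the wealth criterion. For $\mu<\sigma^2/2$ and small $\eps$, there is a band equilibrium. For $\mu\ge\sigma^2/2$, there is none, for any $\eps$; the investor buys at a reflecting barrier but sells at a finite rate over an interval. In the latter case, however small $\eps$ is, every stationary equilibrium loses more than
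\begin{equation}\label{eq:loss}
\frac{(\mu-\sigma^2/2)^2}{2\gamma\sigma^2}
\end{equation}
per unit of time relative to the frictionless one, and this bound is sharp.

The closest earlier work is Dai et al.\ \cite{Dai}, who formulate the problem for log returns, define equilibrium, and characterize equilibrium strategies through buy and sell regions.\footnote{Our description of \cite{Dai} relies on the accounts in \cite{CLYZ,LLZ}. We derive the HJB system in Section \ref{sec:ver}, and none of our proofs depends on \cite{Dai}.} Van Staden et al.\ \cite{VDF} treat an impulse-control version numerically. Verification theorems for time-inconsistent singular control are proved by Liang et al.\ \cite{LLY} under non-exponential discounting, and by Cao et al.\ \cite{CLYZ} and Liang et al.\ \cite{LLZ} under MV criteria. These theorems take a solution of the HJB system as a hypothesis. Bodnariu et al.\ \cite{BLR} show that a stationary inventory problem with non-exponential discounting can lack a reflecting equilibrium, and they introduce controls with exploding rates to restore existence. The idea of such controls is theirs. By comparison, our problem is two-sided, its time inconsistency comes from the variance, and our first result concerns free boundaries that move in time.

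This paper also contributes to the literature on small transaction costs. Under expected utility, the band has width of order $\eps^{1/3}$, and the welfare loss is of order $\eps^{2/3}$ (Whalley and Wilmott \cite{WW}; Guasoni and Muhle-Karbe \cite{GM}). The same orders appear for an MV investor who can commit (Kallsen and Muhle-Karbe \cite{KM}; see Dai et al.\ \cite{DXZ} for costs of arbitrary size). Without commitment, we find that the usual width is multiplied by $(1-2\mu/\sigma^2)^{-1/3}$ when $\mu<\sigma^2/2$, and that the loss is of order one when $\mu>\sigma^2/2$.

We proceed as follows. Section \ref{sec:model} sets up the model, and Section \ref{sec:ver} derives the equilibrium conditions. Section \ref{sec:eqm} contains the main results, which Section \ref{sec:num} illustrates. Section \ref{sec:con} concludes.

\section{Model}\label{sec:model}

Let $B$ be a standard Brownian motion, and discount all amounts at the risk-free rate. The investor holds cash $X$ and stock worth $Y>0$ at the bid price. If $L$ and $M$ denote her cumulative purchases and sales, then
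\[
\dd X_t=-e^\eps\dd L_t+\dd M_t,\qquad \dd Y_t=\mu Y_t\dd t+\sigma Y_t\dd B_t+\dd L_t-\dd M_t .
\]
Her terminal wealth is $W_T=X_T+Y_T$. Given the position $(x,y)$ just before time $t$, her objective is
\[
J(t,x,y)=\E\big[\Psi(W_T)\big]-\frac{\gamma}{2}\,\V\big[\Psi(W_T)\big].
\]
Here, $\Psi$ is the identity (the \emph{wealth criterion}, for which we set $\eta=0$) or the logarithm (the \emph{log criterion}, for which we set $\eta=1$ and consider $X>0$). When $\eps=0$, the equilibria in \cite{BC,DJKX} hold
\[
p^*=\frac{\mu}{(\gamma+\eta)\sigma^2}
\]
in the stock, as an amount if $\eta=0$ and as a fraction of wealth if $\eta=1$.

A \emph{feedback strategy} prescribes trades from every initial state so that $(X,Y)$ is Markov and $\Psi(W_T)$ is square integrable. The next definition adapts that of Bj\"ork et al.\ \cite{BKM} to singular controls, along the lines of \cite{Dai,CLYZ}.

\begin{definition}\label{def:eq}
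A \emph{perturbation} of a feedback strategy at $(t,x,y)$ makes a lump-sum trade (possibly zero) at time $t$. On $(t,t+h)$, it trades by $\dd L=\tilde\lambda^+Y\dd t$ and $\dd M=\tilde\lambda^-Y\dd t$, for a bounded progressively measurable $\tilde\lambda$. It then returns to the strategy, and it must respect the state constraints throughout. Let $J^h$ denote its objective. The strategy is an \emph{equilibrium} if $\liminf_{h\to0^+}(J-J^h)/h\ge0$ for every initial state and every perturbation.
\end{definition}

Write $V$ for the objective of a given strategy and $G$ for the mean $\E[\Psi(W_T)]$. By the law of total variance,
\begin{equation}\label{eq:tv}
J^h=\E\big[V(t+h,X_{t+h},Y_{t+h})\big]-\frac\gamma2\,\V\big[G(t+h,X_{t+h},Y_{t+h})\big],
\end{equation}
in which the position is taken just before the strategy resumes.

Set $s=\sigma^2(T-t)/2$ and $S=\sigma^2T/2$. Let $z=\ln y$ if $\eta=0$, and $z=\ln(y/x)$ if $\eta=1$. For a strategy that depends only on $(s,z)$, we have $G=\Psi(x)+g(s,z)$ and $V=\Psi(x)+v(s,z)$. We use the notation
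\begin{gather*}
u=g_z,\qquad w=v_z,\qquad \beta=2\mu/\sigma^2,\qquad \theta=\beta-1,\qquad \mL=\partial_{zz}+\theta\partial_z,\qquad \mH=\partial_s-\mL,\\
\Phi(z)=\frac{e^z}{1+\eta e^z},\qquad \phi_-(z)=\Phi(z),\qquad \phi_+(z)=\Phi(z+\eps).
\end{gather*}
Thus, $\Phi$ is the amount or fraction held in the stock, and $\Phi'=\Phi(1-\eta\Phi)$. A marginal purchase leaves $V$ unchanged exactly when $w=\phi_+$, and a marginal sale does so exactly when $w=\phi_-$.

We also study the long run, under the wealth criterion. \emph{In all long-run statements, we measure money in units of $1/\gamma$ and time in units of $2/\sigma^2$}, so that $\gamma=1$, $\sigma^2=2$, and $\mu=\beta$.

\begin{definition}\label{def:lr}
A \emph{stationary strategy} is a triple $(a,b,\lambda)$, with $-\infty<a<b<\infty$ and
\[
\lambda(z)=\lambda_0(z)+\frac{k_a}{z-a}-\frac{k_b}{b-z},\qquad z\in(a,b),
\]
for a Lipschitz function $\lambda_0$ and constants $k_a,k_b\ge0$. A lump-sum trade first moves $Z=\ln Y$ to the nearest point of $[a,b]$. Thereafter, $Z$ stays in $[a,b]$ and follows
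\begin{equation}\label{eq:Z}
\dd Z=\big(\theta+\lambda(Z)\big)\dd t+\sqrt2\dd B+\dd\ell^a-\dd\ell^b,
\end{equation}
in which the continuous non-decreasing processes $\ell^a$ and $\ell^b$ grow only when $Z=a$ and $Z=b$, respectively. The trades are $\dd L=Y(\lambda^+\dd t+\dd\ell^a)$ and $\dd M=Y(\lambda^-\dd t+\dd\ell^b)$. The strategy is a \emph{band} if $\lambda\equiv0$.

Let $J_T$ and $J_T^h$ be the objectives at time $0$, with horizon $T$, of a time-homogeneous strategy and of a perturbation. The strategy is a \emph{long-run equilibrium} if, for every initial state and every perturbation,
\[
\liminf_{h\to0^+}\frac1h\,\liminf_{T\to\infty}\big(J_T-J^h_T\big)\ge0 .
\]
\end{definition}

\begin{remark}
A one-dimensional equation with additive noise, whose drift is a Lipschitz function minus the subdifferential of a closed convex function with an interval as its domain, has a unique strong solution from every point of the closure of that interval (C\'epa and L\'epingle \cite{CL}). Hence, \eqref{eq:Z} is well posed. Definition \ref{def:lr} covers reflection, gradual trading in both directions, and rates that explode as in \cite{BLR}.
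\end{remark}

\section{Verification theorems}\label{sec:ver}

In this section, we derive the equilibrium conditions, first for a finite horizon and then for the long run.

\begin{definition}\label{def:sol}
A \emph{solution of the extended HJB system} consists of functions $v$ and $g$ and of disjoint, relatively closed sets $\Buy,\Sell\subset(0,S]\times\R$, with complement $\NT$, such that the following hold.
\begin{itemize}
\item[(S1)] $v$, $g$, $w$, and $u$ are continuous on $[0,S]\times\R$, $u/\Phi$ is bounded, and $u=w=\Phi$ at $s=0$. Also, $v\in C^{1,2}((0,S]\times\R)$ and $g\in C^{1,2}(\NT)$.
\item[(S2)] $A:=\mH v+\gamma u^2\ge0$ and $\phi_-\le w\le\phi_+$.
\item[(S3)] $A=0$ and $\mH g=0$ on $\NT$; $u=w=\phi_+$ on $\Buy$; and $u=w=\phi_-$ on $\Sell$.
\item[(S4)] $\Sell$ contains no half-line $\{s\}\times(-\infty,z]$.
\end{itemize}
\end{definition}

Conditions (S2) and (S3) say that $\min\{A,\ \phi_+-w,\ w-\phi_-\}=0$ and that $g$ is the mean under the associated strategy. For $s>0$, (S1) asks for no more smoothness than the verification theorems in \cite{CLYZ,LLZ}. Condition (S4) is the boundary condition at $y=0$: the investor does not liquidate all small positions outright.

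A \emph{band strategy} makes the minimal trades that keep $z$ in $[a(s),b(s)]$, for continuous functions $a<b$ with values in $[-\infty,\infty]$. We call it \emph{regular} if $a$ and $b$ are locally Lipschitz where they are finite, $v$ and $g$ are $C^{1,2}$ up to the boundary on each of the three regions for $s>0$, the functions $v,g,w,u$ are continuous on $[0,S]\times\R$, and $u/\Phi$ and $w/\Phi$ are bounded.

\begin{proposition}\label{prop:nec}
A regular band strategy that is an equilibrium yields a solution of the extended HJB system.
\end{proposition}

\begin{proof}
Until the first trade, the conditional first and second moments of $\Psi(W_T)$ are martingales, so It\^o's formula gives $\mH g=0$ and $A=0$ inside the band. Outside it, the strategy starts with a lump-sum trade, which leaves $G$ and $V$ unchanged. This proves (S3), and (S4) holds because $b>-\infty$.

Consider perturbations with $\tilde\lambda\equiv0$. If the lump-sum trade leads to $(x',y')$, then $J^h\to V(t,x',y')$ by \eqref{eq:tv}. Hence, no such trade raises $V$, which means $\phi_-\le w\le\phi_+$. If there is no lump-sum trade and $(s,z)$ is off the boundaries, then \eqref{eq:tv} and It\^o's formula give $J-J^h=\frac{\sigma^2}{2}Ah+o(h)$, so $A\ge0$.

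It remains to check smoothness across the boundaries. Differentiating $v(s,a(s))$ from either side shows that $v_s$ is continuous at $a$. Because $w\le\phi_+$, with equality at $a$,
\[
0\le A(s,a^-)-A(s,a^+)=w_z(s,a^+)-\phi_+'(a)\le0 .
\]
Thus, $v_{zz}$ is continuous at $a$. The argument at $b$ is the same.
\end{proof}

Next, fix a stationary strategy. We associate with it functions $u,w\in C^1[a,b]$ and constants $c,\kappa$ such that
\begin{align}
u'+\theta u+\lambda^+(u-\phi_+)-\lambda^-(u-\phi_-)&=c,\label{eq:u}\\
w'+\theta w+\lambda^+(w-\phi_+)-\lambda^-(w-\phi_-)&=\kappa+u^2,\label{eq:w}
\end{align}
with $u=w=\phi_+$ at $a$ and $u=w=\phi_-$ at $b$. To construct them, let $\pi$ be the probability density on $[a,b]$ with $\pi'/\pi=\theta+\lambda$, and let $\langle\cdot\rangle$ denote the average under $\pi$. The density is $(z-a)^{k_a}(b-z)^{k_b}$ times a positive $C^1$ function. Hence, for continuous $j$,
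\[
\mathcal{I}[j](z):=\frac1{\pi(z)}\int_a^z\pi\,\big(\langle j\rangle-j\big)
\]
lies in $C^1[a,b]$, vanishes at both ends, and solves $\mathcal I'+(\theta+\lambda)\mathcal I=\langle j\rangle-j$. Take a smooth $\psi$ that equals $\phi_+$ near $a$ and $\phi_-$ near $b$, and let $j$ be the left side of \eqref{eq:u} evaluated at $\psi$; it is continuous on $[a,b]$. Then,
\begin{equation}\label{eq:d}
u=\psi+\mathcal I[j],\qquad c=\langle j\rangle,\qquad w=u-\mathcal I[u^2],\qquad \kappa=c-\langle u^2\rangle
\end{equation}
solve the problem. Multiplying the difference of two solutions by $\pi$ and integrating proves uniqueness. We extend $u$ and $w$ by $\phi_+$ to the left of $a$ and by $\phi_-$ to the right of $b$.

\begin{theorem}\label{thm:ver}
For every stationary strategy, $J_T/T\to\kappa$. The strategy is a long-run equilibrium if and only if
\begin{equation}\label{eq:E}
\phi_-\le w\le\phi_+\quad\text{and}\quad w'+\theta w-u^2\le\kappa\qquad\text{on }\R\setminus\{a,b\}.
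\end{equation}
\end{theorem}

The first condition in \eqref{eq:E} rules out a profitable lump-sum trade, and the second rules out a profitable pause in trading.

\begin{proof}
Let $g$ and $v$ be primitives of $u$ and $w$, and set $\bar G=x+g(\ln y)$ and $\bar V=x+v(\ln y)$. Let $G_T=\E[W_T]$.

\step{1} We show that the semigroup $\mathsf P_t$ of $Z$ mixes at a uniform exponential rate.

By pathwise uniqueness, $Z$ is monotone in its starting point. Started from $a$, it lies above the midpoint of $[a,b]$ at time $1$ with positive probability; started from $b$, it lies below the midpoint with positive probability. Hence, two independent copies meet before time $1$ with probability bounded away from zero, wherever they start. It follows that, for bounded $j$, the function $\mathsf P_tj$ is within $Ce^{-t/C}\|j\|_\infty$ of a constant $\bar\jmath$ that does not depend on $t$.

\step{2} We show that $G_T-cT-\bar G$ and $J_T-\kappa T-\bar V$ converge to constants, uniformly in $(x,y)$.

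The initial trade changes neither $\bar G$ nor $\bar V$, so assume that $z\in[a,b]$. Let $N_t=\sqrt2\int_0^tu(Z)\dd B$ and $j=e^z-g$. It\^o's formula, \eqref{eq:u}, and \eqref{eq:d} give
\begin{equation}\label{eq:WT}
W_T=\bar G+cT+N_T+j(Z_T),\qquad \tfrac12\,\E[N_T^2]=\langle u^2\rangle T+(g-v)(z)-\mathsf P_T(g-v)(z).
\end{equation}
By Step 1, we only need to show that $\E[N_Tj(Z_T)]$ converges uniformly to a constant. Split $N_T$ into increments over unit intervals, counted back from $T$. The $n$th increment contributes $\mathsf P_{T-n}j_n$, in which $j_n(z)=\E_z[N_1(\mathsf P_{n-1}j-\bar\jmath)(Z_1)]=O(e^{-n/C})$. The remaining piece contributes $O(e^{-T/C})$. Thus, the sum converges uniformly to $\sum_n\bar\jmath_n$.

\step{3} We evaluate perturbations.

By \eqref{eq:tv} and Step 2,
\begin{equation}\label{eq:lim}
\lim_{T\to\infty}\big(J_T^h-J_T\big)=\E\big[\bar V(X_h,Y_h)\big]-\kappa h-\tfrac12\V\big[\bar G(X_h,Y_h)\big]-\bar V(x,y).
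\end{equation}
Let the lump-sum trade lead to $(x',y')$. As in the verification proof of \cite{CLYZ}, the trades on $(0,h)$ affect the variance only at a lower order. Indeed, $\bar G(X,Y)$ has martingale part $N$ and drift $O(1+Y)$, so $\frac12\V[\bar G(X_h,Y_h)]=\E\int_0^hu^2\dd t+O(h^{3/2})$. Therefore, \eqref{eq:lim} equals
\[
\bar V(x',y')-\bar V(x,y)+\E\int_0^h\Big(w'+\theta w-u^2-\kappa+\tilde\lambda^+(w-\phi_+)-\tilde\lambda^-(w-\phi_-)\Big)\dd t+O(h^{3/2}).
\]
Under \eqref{eq:E}, both the first difference and the integrand are non-positive. If the first condition in \eqref{eq:E} fails, a lump-sum trade gains an amount of order one. If the second fails, not trading gains an amount of order $h$.
\end{proof}

\section{Equilibrium trading strategies}\label{sec:eqm}

We begin with the finite horizon. Define the critical position
\[
p_c=\frac{\gamma+\eta}{2\gamma^2+\eta(\gamma+\eta)}.
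\]
Under the wealth criterion, $p_c=1/(2\gamma)$, and $p^*>p_c$ means $\mu>\sigma^2/2$. Under the log criterion, $p_c=(1+\gamma)/(2\gamma^2+\gamma+1)<1$.

\begin{theorem}\label{thm:non}
Under either criterion, suppose that $p^*>p_c$, and let
\[
\Lambda>\Lambda_c:=\frac{1}{\mu\,(1-p_c/p^*)}.
\]
There exists $\eps_0>0$ such that the extended HJB system has no solution if $0<\eps<\eps_0$ and $T\ge\Lambda\eps$. In particular, for every $T>0$ and all sufficiently small $\eps$, no regular band strategy is an equilibrium.
\end{theorem}

The idea is as follows. Near the horizon, the buy boundary must move at a speed of order $1/\eps$. On the boundary, an extra share raises the mean by exactly its ask price. Slightly inside $\NT$, it raises the mean by more, because it must compensate for risk. Thus, $u$ climbs steeply across a thin layer, and so does the penalty $\gamma u^2$. Once the position exceeds $p_c$, this slope is incompatible with smooth fit. To avoid any regularity assumption, we touch the buy region with a barrier, a standard device for free boundaries (Caffarelli and Salsa \cite{CS}). We take the barrier to be a level set of the mean, which lets us cancel the uncontrolled term $u_z$ exactly.

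\begin{proof}
Suppose that solutions exist along a sequence $\eps\to0$. We describe sets in the coordinates $(\tau,z)$, with $\tau=s/\eps$, and we use only $0\le\tau\le\bar\tau:=\sigma^2\Lambda/2$. Define
\[
F=\mL\Phi-2\gamma\Phi\Phi'=2(\gamma+\eta)\Phi'\,(p^*-\Phi),\qquad I=\{z:F(z)>0\},\qquad \rho=\frac{\Phi'}{F}\ \text{ on }I .
\]
The set $I$ is a left half-line or $\R$, and on it $\mL\Phi>0$ and $\rho'=2(\gamma+\eta)\Phi'\rho^2>0$. We call the curve $\tau=\rho(z)$ the \emph{front}. Points with $\tau<\rho(z)$ are \emph{ahead} of it, and points with $\tau>\rho(z)$ are \emph{behind} it. Because $\rho=\sigma^2\Lambda_c/2$ where $\Phi=p_c$, we can fix $z_*\in I$ with
\[
\Phi(z_*)>p_c\qquad\text{and}\qquad\tau_*:=\rho(z_*)<\bar\tau .
\]
Unless stated otherwise, estimates are uniform in $\tau$ and locally uniform in $z\in I$. Put $P=\phi_+-w\ge0$ and $Q=u-\phi_+$. On $\NT$, the functions $g$ and $v$ are smooth, and
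\begin{equation}\label{eq:PQ}
\mH u=0,\qquad \mH Q=\mL\phi_+,\qquad \mH P=-\mL\phi_++2\gamma uu_z .
\end{equation}

\step{1} We bound $u$.

Let $K=1+|\theta|$, so that $|\mL\Phi|\le K\Phi$. Outside $\NT$, we have $\Phi\le u\le e^\eps\Phi$. The maximum principle on $\NT$, which applies because $u/\Phi$ is bounded, gives
\begin{equation}\label{eq:ubd}
e^{-Ks}\Phi\le u\le e^{\eps+Ks}\Phi\qquad\text{for all }z\in\R .
\end{equation}

\step{2} We locate the trading regions. Within $\{z\in I\}$, we claim that, for small $\eps$,
\begin{itemize}
\item[(a)] any given compact set ahead of the front misses $\Buy$;
\item[(b)] any given compact subset of $\{\tau>0\}$ misses $\Sell$;
\item[(c)] any given non-empty open set behind the front meets $\Buy$.
\end{itemize}

The set $\{A>0\}$ is the union of the relatively open sets $\Buy^+=\Buy\cap\{A>0\}$ and $\Sell^+=\Sell\cap\{A>0\}$. By (S3), $A_z=-F(z+\eps)$ on $\Buy^+$, and $A_z=-F(z)$ on $\Sell^+$. Hence, $A(s,\cdot)$ is locally Lipschitz, with $A_z=0$ almost everywhere on $\{A=0\}$. By (S4), each component of a time section of $\Sell^+$ has a finite left end, at which $A=0$. That end is not in $I$, since otherwise $A$ would become negative. Thus, $\Sell^+$ does not meet $\{z\in I\}$.

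Differentiating $\mH v=A-\gamma u^2$ gives, in the sense of distributions,
\[
\mH(w-\Phi)=F+A_z-\gamma(u^2-\Phi^2)_z .
\]
All of $w-\Phi$, $F+A_z$, and $u^2-\Phi^2$ grow at most exponentially, and $w-\Phi=0$ at $s=0$, so Duhamel's formula applies. The derivative of the heat kernel at time $r$ has $L^1$ norm $O(r^{-1/2})$. By \eqref{eq:ubd}, the last term therefore contributes $O(\eps\sqrt s)$. For $z\in I$, the function $F+A_z$ is $O(\eps)$ on $\Buy^+$ and equals $F$ elsewhere. We obtain
\[
w-\Phi=\eps F\,\Theta+O(\eps^{3/2}),\qquad \Theta(\tau,z):=\int_0^\tau\mathbb P\Big[\big(\tau-r,\ z+\theta\eps r+\sqrt2B_{\eps r}\big)\notin\Buy^+\Big]\dd r\le\tau .
\]
Because $\phi_+-\Phi=\eps\Phi'+O(\eps^2)$, we have $\Theta\le\rho+o(1)$ everywhere, $\Theta=\rho+o(1)$ on $\Buy$, and $\Theta=o(1)$ on $\Sell$. Now, (a) follows from $\Theta\le\tau$. By (a), $\Theta\ge\min\{\tau,\rho\}-o(1)$, which proves (b). If a box $(\tau_1,\tau_2)\times(z-\delta,z+\delta)$ behind the front missed $\Buy$, then $\Theta(\tau_2,z)\ge\rho(z)+\tau_2-\tau_1-o(1)$, which is impossible. This proves (c).

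\step{3} We bound $Q$ from below. Let $q(\tau,z)=\tau\mL\Phi-\Phi'$, so that $q=2\gamma\Phi\Phi'\rho>0$ on the front. We claim that, on compact subsets of $\{z\in I,\ q>0\}$ and for small $\eps$,
\begin{equation}\label{eq:Qbd}
Q\ge0,\qquad\text{and}\qquad Q\ge\eps\big(q-o(1)\big)\ \text{ if the set is ahead of the front.}
\end{equation}

Take $(\tau_0,z_0)$ in such a set and a small $\delta>0$. By (b), the box $[\delta,\tau_0]\times[z_0-\delta,z_0+\delta]$ misses $\Sell$. Consider
\[
\underline Q=\eps\Big(q(\tau,z_0)-C\delta(1+\tau)-C\delta^{-2}(z-z_0)^2\Big).
\]
For a large $C$, independent of $\delta$, and for small $\eps$, we have $\mH\underline Q\le\mL\phi_+$ in the box. Moreover, \eqref{eq:ubd} gives $\underline Q\le Q$ on its bottom and sides. Ahead of the front, the box also misses $\Buy$, so $Q\ge\underline Q$. As $\delta$ is arbitrary, this proves the second bound. In general, for small $\delta$, the maximum of $\underline Q$ over the box is $\underline Q(\tau_0,z_0)>0$. Hence, $\underline Q-\underline Q(\tau_0,z_0)$ lies below $Q$ on the bottom, on the sides, and on $\Buy$, where $Q=0$. The maximum principle gives $Q(\tau_0,z_0)\ge0$.

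\step{4} We find a point of $\Buy$ at which $Q$ is steep.

Let $g_0$ be a primitive of $\Phi$. Along the front, $g_0$ increases with $\tau$ at the rate $\Phi/\rho'$. On the front,
\[
2\gamma q\,\frac{\Phi}{\rho'}-F=2\Phi\,(p^*-\Phi)\Big(2\gamma^2\Phi-(\gamma+\eta)(1-\eta\Phi)\Big),
\]
which is positive at $z_*$ because $\Phi(z_*)>p_c$. We may, therefore, choose positive constants $q_1<q(\tau_*,z_*)$, $\nu<(\Phi/\rho')(z_*)$, $u_0<\Phi(z_*)<u_1$, $F_1>F(z_*)$, $k_0$, and $k_1$, such that
\begin{equation}\label{eq:const}
\frac{F_1}{2u_0^2}<k_0<k_1<\frac{\gamma q_1\nu}{u_1^2}.
\end{equation}
Choose a small closed rectangle $D$ centered at $(\tau_*,z_*)$, on which $q>q_1$, $u_0<\Phi<u_1$, and $0<F<F_1$. Make it so short in $\tau$ that neither the front nor the curve $g_0(z)=g_0(z_*)+\nu(\tau-\tau_*)$ meets its left or right side. By the choice of $\nu$, we may also arrange that this curve is ahead of the front at the bottom of $D$ and behind it at the top. For small $\eps$, we have $u_0<u<u_1$, $F(z+\eps)<F_1$, $\mL\phi_+>0$, and $Q\ge0$ on $D$, and $D$ misses $\Sell$.

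By (a), a fixed strip along the right side of $D$ lies in $\NT$. If $\zeta(z)$ is a smooth probability density supported there, then $\frac{\mathrm d}{\mathrm ds}\int\zeta g=\int(\theta\zeta-\zeta')u=O(1)$. Together with \eqref{eq:ubd}, this shows that $g=g_0+O(\eps)$ on $D$, after we add a constant to $g$. Define
\[
U=g-g_0(z_*)-\nu(\tau-\tau_*),\qquad\text{so that}\qquad U_z=u,\qquad \mH U=-\nu/\eps\ \text{ on }\NT .
\]
Then, $U<0$ on the left side of $D$, and $U>0$ on the right side. The right side, and the part of the bottom on which $U\ge0$, lie in a fixed compact set ahead of the front. They miss $\Buy$, and $Q\ge\eps q_1$ on them by \eqref{eq:Qbd}. On the other hand, (c) shows that $D\cap\{U>0\}$ meets $\Buy$ near the top.

Let $s_0$ be the first time at which $D\cap\{U\ge0\}$ meets $\Buy$, say at $z_0$. Then, $\Omega:=D\cap\{U>0,\ s<s_0\}$ lies in $\NT$. With $n=\nu/(\eps u_1^2)$,
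\[
\mH\big(1-e^{-nU}\big)=ne^{-nU}\big(nu^2-\nu/\eps\big)\le0\qquad\text{on }\Omega .
\]
Because $\mH Q>0$, the maximum principle gives
\begin{equation}\label{eq:steep}
Q\ge\eps q_1\big(1-e^{-nU}\big)\qquad\text{on }\overline\Omega .
\end{equation}
Since $Q(s_0,z_0)=0$, it follows that $U(s_0,z_0)=0$.

\step{5} We contradict smooth fit.

Fix a small $\eps<\nu$, and define $\Xi=P+\gamma UQ-k_0U^2$. On $\Omega$, the term $2\gamma uu_z$ in \eqref{eq:PQ} cancels against the cross term $-2\gamma U_zQ_z$, which leaves
\[
\mH\Xi=2k_0u^2-F(z+\eps)+\gamma\Big(2\phi_+'-\frac\nu\eps\Big)Q+\Big(\gamma\mL\phi_++\frac{2k_0\nu}{\eps}\Big)U .
\]
The right side is continuous, and it is positive at $(s_0,z_0)$ by \eqref{eq:const}. The set $\Omega_r=D\cap\{0<U<r,\ s_0-r<s<s_0\}$ shrinks to that point as $r\to0$. For small $r$, we thus have $\mH\Xi\ge0$ on $\Omega_r$. Moreover, $P\ge0$, \eqref{eq:const}, and \eqref{eq:steep} give $\Xi\ge(k_1-k_0)U^2$ on $\overline{\Omega_r}$.

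The function $(k_1-k_0)\,r\,(U-s_0+s)$ is a subsolution of $\mH$, because $\nu>\eps$, and it lies below $\Xi$ on the parabolic boundary of $\Omega_r$. Hence, for $z$ slightly greater than $z_0$,
\[
\Xi(s_0,z)\ge(k_1-k_0)\,r\,U(s_0,z)\ge(k_1-k_0)\,r\,u_0\,(z-z_0).
\]
However, $P(s_0,\cdot)$ is a non-negative $C^1$ function that vanishes at $z_0$, while $U=O(z-z_0)$ and $Q\to0$ as $z\to z_0$. Thus, $\Xi(s_0,z)=o(z-z_0)$, a contradiction. The last assertion of the theorem follows from Proposition \ref{prop:nec}.
\end{proof}

We now turn to the long run. Let $\alpha_0=\frac12\min\{\beta,1\}$. For $0<\alpha<\beta/2$ and $\xi>0$, set $\kappa=\alpha(\beta-\alpha)$ and $c=\xi+\theta\alpha$, and define the elementary function
\begin{equation}\label{eq:f}
f(u)=\alpha\Big(\frac\beta\xi-2\Big)(u-\alpha)+2\int_\alpha^u(u-t)\Big(\frac{\beta t}{c-\theta t}-1\Big)\dd t
\end{equation}
on $\mJ=\{u\in[\alpha,\beta-\alpha]:c-\theta u\ge0\}$. If $c>0$, then $f'''=2\beta c/(c-\theta u)^2>0$. By Rolle's theorem, $f$ then has at most three zeros, counted with multiplicity.

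\begin{lemma}\label{lem:f}
For every $\alpha\in(0,\alpha_0)$, there is a unique $\xi>0$ such that $\min_{\mJ}f(u)/(u-\alpha)=0$. For this $\xi$, we have $\max\{\alpha,\beta\alpha\}<\xi<\beta/2$, and $f$ has a unique zero $\omega>\alpha$ in $\mJ$. The function
\[
\mE(\alpha):=\int_\alpha^\omega\frac{\beta f(u)}{\big(f(u)+u^2+\kappa\big)(c-\theta u)}\dd u
\]
is positive and continuous on $(0,\alpha_0)$. As $\alpha\uparrow\alpha_0$, we have $\omega-\alpha\to0$ and $\mE(\alpha)\to0$.
\end{lemma}

\begin{proof}
The ratio $f(u)/(u-\alpha)$, defined as $f'(\alpha)$ at $u=\alpha$, is jointly continuous in $(u,\alpha,\xi)$. This remains true where $c-\theta u=0$, because $(u-t)/(c-\theta t)$ stays bounded. The ratio decreases strictly in $\xi$, while $\mJ$ grows with $\xi$. Hence, its minimum is continuous and strictly decreasing in $\xi$. For $\xi=\alpha$, we have $f'(\alpha)=\beta-2\alpha$ and $f''>-2$, so the minimum is positive. For $\xi=\beta/2$, we have $f'(\alpha)=0$ and $f''(\alpha)=2(2\alpha-1)<0$, so it is negative. Thus, there is a unique root $\xi$; it lies in $(\alpha,\beta/2)$ and is continuous in $\alpha$. In particular, $c>0$ and $f'(\alpha)>0$.

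The minimum is attained at some $\omega>\alpha$. We have $c-\theta\omega>0$, since otherwise $f'(u)\to+\infty$ as $u\uparrow\omega$, and $f$ would be negative nearby. An interior zero of $f\ge0$ is double, so the count of zeros shows that $\omega$ is unique. By compactness, $\omega$ is continuous in $\alpha$, and so is $\mE$. Also, $f''(\alpha)<0$, for otherwise $f$ would be convex and increasing. This means $\xi>\beta\alpha$.

Let $\alpha\uparrow\alpha_0$. If $\beta\le1$, then $\omega-\alpha\le\beta-2\alpha\to0$. If $\beta>1$, then $\beta\alpha<\xi<\beta/2$ forces $f''(\alpha)\to0$, while $f'''\ge2\beta c/\xi^2$ stays away from zero. Taylor's formula for $f(\omega)=0$ again gives $\omega-\alpha\to0$. The integrand in $\mE$ is at most $\beta/(c-\theta u)$, which stays bounded. Hence, $\mE\to0$.
\end{proof}

\begin{theorem}\label{thm:class}
A stationary strategy $(a,b,\lambda)$ is a long-run equilibrium if and only if it has the following form, for some $\alpha\in(0,\alpha_0)$ with $\mE(\alpha)=\eps$. With $\xi$ and $\omega$ as in Lemma {\rm\ref{lem:f}}, define $a<m\le b$ by
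\[
e^a=e^{-\eps}\alpha,\qquad e^m=\frac{\omega^2+\kappa}{\beta},\qquad e^b=\beta-\alpha .
\]
Then, $\lambda=0$ on $(a,m)$, and, on $[m,b)$,
\begin{equation}\label{eq:rate}
\lambda=\frac{R(u)}{u-e^z}\le0,\qquad\text{with}\quad u=\sqrt{\beta e^z-\kappa}\quad\text{and}\quad R(u)=c-\theta u-\frac{u^2+\kappa}{2u}.
\end{equation}
If $m<b$, then $\lambda<0$ on $(m,b)$, and $\lambda\to-\infty$ at $b$. In all cases, $J_T/T\to\kappa=\alpha(\beta-\alpha)$.
\end{theorem}

\begin{proof}
We repeatedly use the following computation. Suppose that, on some interval,
\begin{equation}\label{eq:NT}
u'=c-\theta u>0\qquad\text{and}\qquad w'+\theta w=\kappa+u^2 .
\end{equation}
Viewing $w$ as a function of $u$ and differentiating gives $w_{uu}=2u/u'$. Hence, the function
\begin{equation}\label{eq:ft}
\tilde f:=w-w'=\beta w-u^2-\kappa\qquad\text{satisfies}\qquad \tilde f_{uu}=2\big(\beta u/u'-1\big).
\end{equation}
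If the interval starts at a point where $u=w=\alpha$ and $u'=\xi$, and if $\kappa=\alpha(\beta-\alpha)$, then $w'=\alpha$ at that point, so $\tilde f=f(u)$. Also, $(\ln w-z)'=-\tilde f/w$.

\step{1} We show that the stated strategy is an equilibrium.

Solve \eqref{eq:NT} from $u(a)=w(a)=\alpha=\phi_+(a)$ until $u$ reaches $\omega$. Along the way, $\ln w-z$ decreases strictly from $\eps$, by the total amount $\int f/w\dd z=\mE(\alpha)=\eps$. At the end point, therefore, $e^z=w=(\omega^2+\kappa)/\beta$, so that point is $m$. If $\omega=\beta-\alpha$, then $m=b$ and $u(b)=w(b)=e^b$.

If $\omega<\beta-\alpha$, then $f'(\omega)=0<f''(\omega)$. These relations say that $c-\theta\omega=(\omega^2+\kappa)/(2\omega)<\beta\omega$. Since
\begin{equation}\label{eq:Rp}
R'(u)=\frac{u^2+\kappa}{2u^2}-\beta
\end{equation}
is decreasing, we get $R(\omega)=0$ and $R<0$ on $(\omega,\beta-\alpha]$. On $[m,b]$, set $w=e^z$, and take $u$ from \eqref{eq:rate}. Then, $u$ and $w$ are $C^1$ at $m$, and $u-e^z=(u-\alpha)(\beta-\alpha-u)/\beta$ is positive on $[m,b)$, with a simple zero at $b$. Thus, $\lambda$ is of the form in Definition \ref{def:lr}, with $k_b>0$.

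In both cases, \eqref{eq:u} and \eqref{eq:w} hold, with their boundary conditions. On $[a,b]$, we have $\phi_-\le w\le\phi_+$ and $w'+\theta w-u^2=\kappa$. Outside $[a,b]$, we have $w'+\theta w-u^2=u(\beta-u)\le\kappa$, because $u\le\alpha$ or $u\ge\beta-\alpha$ there. Theorem \ref{thm:ver} applies.

\step{2} Conversely, fix an equilibrium. We identify its end points and show that $u'>0$.

By \eqref{eq:w} and \eqref{eq:E}, $w'+\theta w=\kappa+u^2$ on $[a,b]$; also, $w=\phi_+$ where $\lambda>0$, and $w=\phi_-$ where $\lambda<0$. Define $\tilde f\in C^1[a,b]$ as in \eqref{eq:ft}, and let $\alpha=\phi_+(a)$. The bound $w\le\phi_+$ gives $\tilde f(a)\ge0$, that is, $\alpha(\beta-\alpha)\ge\kappa$. To the left of $a$, \eqref{eq:E} gives $t(\beta-t)\le\kappa$ for $0<t<\alpha$. Hence, $\kappa=\alpha(\beta-\alpha)$ and $\alpha\le\beta/2$. The same argument at $b$ gives $e^b=\beta-\alpha$. In particular, $\tilde f(a)=\tilde f(b)=0$, and $c>\kappa>0$ by \eqref{eq:d}.

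Let $\mathcal T$ be the closure of $\{\lambda\ne0\}$. Where $\lambda=0$, we have $u'=c-\theta u$. On $\mathcal T$, we have $\tilde f=\tilde f'=0$, so $2uu'=\beta w=u^2+\kappa>0$. If $u'$ vanishes at a point, that point is outside $\mathcal T$, and $u$ is constant near it. Thus, either $u'$ never vanishes, or $u$ is constant. In the latter case, $w=u$ by \eqref{eq:d}, which contradicts $w'(a)=\alpha$. Because $u(b)\ge u(a)$, we conclude that $u'>0$. It follows that $\alpha<\beta/2$ and, by \eqref{eq:d}, that $u>w$ on $(a,b)$.

The continuous function $r:=u/u'$ equals $u/(c-\theta u)$ where $\lambda=0$, and it equals $2u^2/(u^2+\kappa)$ on $\mathcal T$. Both expressions increase strictly with $u$, so $r$ is strictly increasing on $[a,b]$. By \eqref{eq:u}, \eqref{eq:ft}, and \eqref{eq:Rp},
\begin{equation}\label{eq:dich}
\begin{aligned}
&\tilde f_{uu}=2(\beta r-1)&&\text{on intervals where }\lambda=0,\\
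&\lambda\,(u-w)=R(u)\ \text{ and }\ R'(u)=1/r-\beta&&\text{on }\mathcal T\cap(a,b).
\end{aligned}
\end{equation}

\step{3} We show that the investor buys only at $a$.

Let $m$ be the first point at which $w=\phi_-$, and let $z_1$ be the last point before $m$ at which $w=\phi_+$. Then, $\lambda=0$ on $(z_1,m)$. The function $\tilde f$ vanishes at both ends, and it takes positive values arbitrarily close to each of them. Since $\tilde f_{uu}$ is strictly increasing, $\tilde f$ has at most three zeros on $[z_1,m]$. An interior zero would be simple and unique, which is incompatible with the signs near the ends. Hence, $\tilde f>0$ on $(z_1,m)$. As $\tilde f$ cannot be convex there, $\beta r(z_1)<1$.

Suppose that $z_1>a$. On $(a,z_1]$, we have $\beta r<1$ and $\lambda\ge0$, with $\lambda(z_1)=0$. By \eqref{eq:dich}, $\lambda(u-w)$ is positive and increasing on any component of $\{\lambda>0\}$ in that interval, so it cannot vanish at the right end of the component. Thus, $\lambda=0$ on $(a,z_1)$. Then, $\tilde f$ is strictly concave in $u$, with zeros at $a$ and $z_1$, so it is positive in between. This contradicts $w(z_1)=\phi_+(z_1)$.

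Therefore, $z_1=a$, and $\tilde f=f(u)$ on $[a,m]$, with $\xi=u'(a)$. We have $f''(\alpha)<0$, and hence $f'(\alpha)>0$. These inequalities give $\beta\alpha<\xi<\beta/2$, so $\alpha<\alpha_0$. Put $\omega=u(m)$.

\step{4} We identify the strategy on $(m,b)$.

If $m=b$, then $f\ge0$ on $\mJ=[\alpha,\omega]$. Suppose that $m<b$, and let $(a,m')$ be the maximal interval on which $\lambda=0$. Then, $u(m')$ is a zero of $f$, and it is double if $m'<b$. If $m'>m$, then $f$ has three distinct zeros, which must all be simple. In that case, $m'=b$ and $\tilde f<0$ on $(m,b)$, which contradicts $w(b)=\phi_-(b)$. Hence, $m'=m$, and $\omega$ is a double zero. It follows that $f\ge0$ on $\mJ$ and that $\beta r>1$ on $[m,b]$.

On a component of $(m,b)\setminus\mathcal T$, the function $\tilde f$ would be strictly convex in $u$, with a double zero at the left end and a zero at the right end. This is impossible, so $(m,b)\subset\mathcal T$. There, $\tilde f=0$ and $w=e^z$, and \eqref{eq:dich} gives \eqref{eq:rate}.

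In both cases, $\xi$ and $\omega$ are those of Lemma \ref{lem:f}. Finally, $\ln w-z$ falls from $\eps$ to $0$ on $[a,m]$, so $\mE(\alpha)=\eps$.
\end{proof}

\begin{theorem}\label{thm:exist}
The long-run problem has the following properties.
\begin{enumerate}
\item If $\beta\ge1$, then, for every $\eps>0$, every stationary equilibrium has $m<b$ and $\kappa<\beta/2-1/4$. In particular, no band is an equilibrium.
\item For all small $\eps$, stationary equilibria exist, and they can be chosen so that $\alpha\to\alpha_0$ as $\eps\to0$. If $\beta<1$, these equilibria are bands, and
\begin{equation}\label{eq:width}
\frac\beta2-\alpha\sim\Big(\frac{3\beta^2\eps}{16(1-\beta)}\Big)^{1/3}.
\end{equation}
If $\beta\ge1$, then $e^a\to\frac12$, $e^m\to\frac12$, $e^b\to\beta-\frac12$, and $\kappa\to\beta/2-1/4$.
\item A long-run equilibrium exists for all $\beta>0$ and $\eps>0$. If $\beta<\frac12$, it can be taken to be a band. If $\beta\ge\frac12$, it can be taken to be the strategy that never buys, given by \eqref{eq:Z} with
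\[
a=-\infty,\qquad b=\ln\beta,\qquad \lambda(z)=-\frac{\beta-1/2}{1-\sqrt{e^z/\beta}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1.} The bound on $\kappa$ follows from $\alpha<\frac12\le\frac\beta2$. If $m=b$, then $f'(\omega)\le0$ and $w'(b)=\omega$, which give $u'(b)\ge\beta/2>\xi$. This is impossible for $\theta\ge0$, because $u'=\xi-\theta(u-\alpha)$.

\medskip\noindent\textbf{Part 2.} By Lemma \ref{lem:f}, the equation $\mE(\alpha)=\eps$ has a root for small $\eps$, and its largest root tends to $\alpha_0$. The limits for $\beta\ge1$ follow from $\omega-\alpha\to0$. For $\beta<1$, let $\delta=\beta/2-\alpha\to0$. Then, $\xi\to\beta/2$, and $f''\to2(\beta-1)<0$ uniformly on $\mJ$. Hence, $f$ has no double zero, so $\omega=\beta-\alpha$ and $f(u)=(1-\beta+o(1))\big(\delta^2-(u-\beta/2)^2\big)$. Therefore, $\eps=\mE(\alpha)\sim\frac4{\beta^2}\cdot\frac43(1-\beta)\delta^3$.

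\medskip\noindent\textbf{Part 3.} Suppose that $\beta<\frac12$. Since $c>0$ and $\theta<0$, we have $f''<-2(1-2\beta)/(1-\beta)<0$, so $\omega=\beta-\alpha$. From $f(\omega)=0$, we obtain $\beta\alpha/\xi>f'(\alpha)\ge(\beta-2\alpha)(1-2\beta)/(1-\beta)$. Thus, $\xi=O(\alpha)$ as $\alpha\to0$. Writing $f/w=1-w'/w$ gives
\[
\mE(\alpha)=\frac1{1-\beta}\ln\frac{c-\theta\omega}{\xi}-\ln\frac{\omega}{\alpha}\ \ge\ \frac{\beta}{1-\beta}\ln\frac1\alpha-O(1)\ \to\ \infty .
\]
Hence, $\mE$ takes every positive value.

Suppose that $\beta\ge\frac12$. For $z\le b$, set $u=\sqrt{\beta e^z}$, $g=2u$, and $w=v=e^z$; for $z>b$, set $u=w=e^z$. Then, \eqref{eq:u}, \eqref{eq:w}, and \eqref{eq:E} hold with $c=\kappa=0$, and \eqref{eq:WT} holds without the terms linear in $T$. The drift of $Z$ is at most $-\frac12$, so $Z_t\to-\infty$. The functions $j$ and $g-v$ are bounded and vanish at $-\infty$. Hence, $G_T-\bar G$ and $J_T-\bar V$ are bounded and tend to zero. This gives \eqref{eq:lim}, and Step 3 of the proof of Theorem \ref{thm:ver} applies without change.
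\end{proof}

\begin{remark}
The frictionless equilibrium holds the amount $\beta/2$ and has $J_T/T\to\beta^2/4$. For $\beta>1$, Parts 1 and 2 show that every stationary equilibrium loses more than $(\beta-1)^2/4$, and that this bound is attained in the limit $\eps\to0$. In the original units, this is \eqref{eq:loss}. For $\beta<1$, \eqref{eq:width} is the half-width under exponential utility in \cite{WW,GM}, multiplied by $(1-\beta)^{-1/3}$. Under the strategy that never buys, $J_T\to x+y$, so the investor gains nothing from holding the stock. This resembles the equilibrium of DeMarzo and He \cite{DH}, in which a firm that cannot commit issues debt gradually and gains nothing from doing so.
\end{remark}

\section{Numerical examples}\label{sec:num}

We evaluate the formulas of Section \ref{sec:eqm} in the original units. Take $\mu=0.08$ and $\sigma=0.2$ per year, so that $\beta=4$. Under the wealth criterion, $p^*=2/\gamma$ exceeds $p_c=0.5/\gamma$, and $\Lambda_c=1/0.06$ years. For a spread of $0.1\%$, the leading-order bound $\Lambda_c\eps$ on the horizon is about six days. Under the log criterion with $\gamma=2$, we have $p^*=2/3>p_c=3/11$, and $\Lambda_c\approx21.2$ years. These figures are asymptotic, because Theorem \ref{thm:non} does not give a value for $\eps_0$.

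For the same market, the frictionless long-run MV gain is $0.08/\gamma$ per year. With any positive spread, every stationary equilibrium gains less than $0.035/\gamma$, a loss of more than $56\%$. As $\eps\to0$, the position in Part 2 of Theorem \ref{thm:exist} ranges from $0.5/\gamma$ to $3.5/\gamma$. In normalized units, the rate \eqref{eq:rate} tends to
\[
\lambda=-\frac{\beta(\beta-\frac12)(u-\frac12)}{u\,(\beta-\frac12-u)},\qquad u=\sqrt{\beta e^z-\tfrac\beta2+\tfrac14}.
\]
Thus, even at the frictionless target, the investor sells at a rate of $22.4\%$ of her position per year. By comparison, if $\mu=0.03$ and $\sigma=0.4$, then $\beta=0.375$. A band equilibrium then exists for every spread, and for small spreads it is about $17\%$ wider than under exponential utility.

\section{Conclusions}\label{sec:con}

We proved that the extended HJB system for time-consistent MV portfolio selection with small proportional costs has no solution when the frictionless target exceeds $p_c$, under both the wealth and the log criterion. For the long-run wealth criterion, we classified the stationary equilibria and showed that the same threshold, $\mu=\sigma^2/2$, separates narrow bands from equilibria with gradual selling. Above the threshold, the frictionless equilibrium is not the limit of stationary equilibria with small costs.

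Several questions remain open. We have not proved that the finite-horizon system is solvable when $p^*<p_c$, so the threshold is known to be sharp only in the long run. When $p^*>p_c$, our result does not exclude finite-horizon equilibria that trade gradually or that are less smooth than Definition \ref{def:sol} requires. Finally, we have not shown that the root of $\mE(\alpha)=\eps$ is unique, and we have not treated the long-run problem under the log criterion.

\end{document}
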